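\documentclass[twoside,11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[sort&compress]{natbib}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{pro}{Property}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\DeclareMathOperator{\curv}{curv}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\par\medskip\noindent{\em #1}}

\begin{document}

\title{Sharp Curvature Bounds for Shortest Paths\\ in Neighborhood Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a subset of a Euclidean space whose shortest paths have curvature at most $\kappa$, an $\eps$-dense sample from it, and the graph joining sample points at distance between $\alpha r$ and $r$. Arias-Castro and Le Gouic bounded the discrete curvature of shortest paths in this graph by $\kappa+O(\eps/(\alpha\kappa r^3))$. We determine the worst-case excess over $\kappa$ up to a universal factor, jointly in all four parameters. The curvature remains bounded when $\eps=O(r^2)$, but no choice of $\alpha$ gives the bound $\kappa+O(\eps/r^2)$. That bound becomes true after a change of edge weights, and is then optimal. We also prove that curvature-constrained graph distances converge to their continuous counterparts on every compact set.
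\end{abstract}

\tableofcontents

\section{Introduction}

When a set is known only through a sample of its points, shortest paths in a neighborhood graph are the usual substitute for geodesics. Isomap \citep{TSL00} relies on their lengths. In other problems it also matters how much they bend. A bound on curvature models a vehicle with a minimum turning radius \citep{Dubins57}, and it prevents a path from jumping between two surfaces where they cross, which is useful in clustering \citep{Babaeian18}.

This paper is about the curvature of such paths. We work in the framework of \cite{ACLG19}. The set $\cS\subset\bbR^D$ is compact, every point of $\cS$ is within distance $\eps$ of the sample, and edges have length at most $r$. The curvature of a path at a vertex is the inverse radius of the circle through that vertex and its two neighbors.

\subsection{The curvature of shortest paths}

Suppose that shortest paths on $\cS$ have curvature at most $\kappa$. The lengths of shortest paths in the graph are well understood. \cite{BSLT00} obtained a relative error of order $r^2+\eps/r$. Following work of \cite{AB18} and \cite{ACJP20}, \cite{Taupin26} obtained $r^2+\eps^2/r^2$ on any set of positive reach. Faster rates are possible on smooth manifolds if one first reconstructs the surface \citep{ACC20,ABL23}. The position of the paths has been studied too \citep{ACLG19,MM26}.

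For their curvature, the only bound we know of is the main theorem of \citet[Th~2]{ACLG19}.\footnote{Numbered statements from that paper refer to its arXiv version.} It concerns the annulus graph, from which edges shorter than $\alpha r$ have been removed. For $\alpha\le1/4$, and when $\kappa r$ and $\eps/(\alpha\kappa r^2)$ are small, it bounds the curvature by
\begin{equation}\label{old}
\kappa+\frac{C\eps}{\alpha\kappa r^3}.
\end{equation}
This is informative when $\eps\ll r^3$. By contrast, their Proposition~3 produces \emph{nearly} shortest paths with curvature close to $\kappa$ as soon as $\eps\ll r^2$. One would hope that exact shortest paths have curvature at most $\kappa+C\eps/r^2$, ideally with no edges removed.

In Section~\ref{sec:shortest} we find the true order of the worst-case excess over $\kappa$. For $\eps\le\alpha\kappa r^2$ it is
\begin{equation}\label{new}
\frac{\eps}{\alpha r^2}+\min\Big\{\frac{\eps}{\kappa r^3},\,\alpha\kappa\Big\},
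\end{equation}
and we give it for sparser samples as well. The hoped-for bound is thus false. With $\alpha$ fixed and $r^3\ll\eps\ll r^2$, the bound \eqref{old} diverges, while the worst-case curvature converges to exactly $\kappa\sqrt{1+\alpha(1-\alpha)/2}$. Letting $\alpha$ tend to zero at the right speed restores the limit $\kappa$ whenever $\eps\ll r^2$. If no edges are removed, the curvature can be infinite however small $\eps$ is.

\subsection{Curvature-constrained shortest paths}

The purpose of \eqref{old} in \citep{ACLG19} is to show that imposing a curvature constraint slightly looser than $\kappa$ does not spoil the approximation of intrinsic distances. Two questions remain. How little slack suffices? And what happens if shortest paths on $\cS$ violate the constraint?

We answer both in Section~\ref{sec:constrained}. If an edge of length $\ell$ is given weight $\ell^2+r^2/4$, every path of minimum weight has curvature at most $\kappa+16\eps/r^2$, and its length has relative error $O(\kappa^2r^2+\eps^2/r^2)$. No method of choosing paths can guarantee less than $\kappa+\eps/r^2$. Squared edge lengths are familiar from density-sensitive metrics \citep{HDH16,CMS20} and from discrete geodesic calculus \citep{RW15}. Here the added constant fixes the step size.

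We then drop all regularity assumptions on $\cS$ and bound the constrained graph distance from both sides, which shows that it converges. Limits of polygons of bounded discrete curvature have been studied, outside the sampling context, by \cite{EKP12} and \cite{Scholtes14}.

\section{Preliminaries}

This section fixes notation and collects three lemmas on curves and polygonal lines.

\paragraph{Vectors}
The angle $\angle(u,v)\in[0,\pi]$ between nonzero vectors satisfies the triangle inequality. For unit vectors, $\|u-v\|=2\sin(\angle(u,v)/2)\le\angle(u,v)$. If $\|v-u\|<\|u\|$, then $\angle(u,v)\le\arcsin(\|v-u\|/\|u\|)$. We use the bounds $\arcsin t\le\pi t/2$ and $\arcsin t\le t(1+t^2)$ on $[0,1]$.

\paragraph{Sets}
Throughout, $\cS\subset\bbR^D$ is compact, and $\cS^h$ is the set of points within distance $h$ of $\cS$. An \emph{$\eps$-sample} is a finite set $\cX\subset\cS$ with $\cS\subset\cX^\eps$. The intrinsic distance $\delta_\cS(x,x')$ is the infimum of the lengths of curves in $\cS$ from $x$ to $x'$. When finite, it is attained \citep[Lem~4]{ACLG19}. The parameters $\kappa$, $r$ and $\eps$ are positive.

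\paragraph{Polygonal lines}
Let $p$ be a polygonal line of length $\Lambda(p)$ whose endpoints are at distance $c$. We measure its failure to be straight by
\[
E(p)=\sqrt{\Lambda(p)^2-c^2}.
\]
For given endpoints, minimizing $\Lambda$ is the same as minimizing $E$. The \emph{turning angle} of a triplet is $\theta(x,y,z)=\angle(y-x,z-y)$. With $a=\|x-y\|$, $b=\|y-z\|$ and $c=\|x-z\|$, the law of cosines reads
\begin{equation}\label{cos}
c^2=a^2+b^2+2ab\cos\theta.
\end{equation}

\begin{lem}\label{lem:E}
If the edges of $p$ have lengths $\ell_i$ and unit directions $u_i$, then
\[
E(p)^2=\sum_{i<j}\ell_i\ell_j\|u_i-u_j\|^2.
\]
In particular, $E(x,y,z)=2\sqrt{ab}\,\sin(\theta/2)$.
\end{lem}

\begin{proof}
Expand $(\sum_i\ell_i)^2-\|\sum_i\ell_iu_i\|^2$ and use $2-2\ip{u_i}{u_j}=\|u_i-u_j\|^2$.
\end{proof}

\paragraph{Curvature}
Following \cite{ACLG19}, set
\[
\curv(x,y,z)=\begin{cases}2\sin\theta/c,&\text{if }\theta\le\pi/2,\\ \infty,&\text{otherwise.}\end{cases}
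\]
When finite, this is the inverse circumradius. The curvature of a polygonal line is the maximum over consecutive triplets, and is $0$ for a single edge. For $\kappa c\le2$, define
\[
\theta_\kappa(c)=\arcsin(\kappa c/2),
\]
so that $\curv(x,y,z)\le\kappa$ if and only if $\theta\le\theta_\kappa(c)$. If $k=\curv(x,y,z)$ is finite, then $\theta$ is the sum of the angles of the triangle at $x$ and $z$, and the law of sines gives
\begin{equation}\label{sines}
\theta=\arcsin(ka/2)+\arcsin(kb/2).
\end{equation}

Curves have unit speed unless stated otherwise. A curve $\gamma$ has curvature at most $\kappa$ if $\dot\gamma$ exists and is $\kappa$-Lipschitz. In that case $\angle(\dot\gamma(s),\dot\gamma(t))\le\kappa|s-t|$. The next lemma is known. Part (a) is the Minimum Length Lemma of \cite{BSLT00}, a version of (b) is in \citep[Sec~2]{Taupin26}, and (c) corresponds to \citep[Lem~17]{ACLG19}. We include a short proof.

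\begin{lem}\label{lem:arc}
Let $\gamma:[0,L]\to\bbR^D$ have curvature at most $\kappa$, with $\kappa L\le\pi$. Let $v=\gamma(L)-\gamma(0)$ and $c=\|v\|$.
\begin{itemize}
\item[(a)] $c\ge\frac2\kappa\sin(\kappa L/2)\ge L(1-\kappa^2L^2/24)$.
\item[(b)] The chord $v$ makes an angle at most $\kappa L/2$ with each of $\dot\gamma(0)$ and $\dot\gamma(L)$.
\item[(c)] If $\kappa c\le2$, then $\theta(\gamma(0),\gamma(t),\gamma(L))\le\kappa L/2\le\theta_\kappa(c)$ for all $0<t<L$.
\end{itemize}
\end{lem}

\begin{proof}
For (a), $c\ge\ip{v}{\dot\gamma(L/2)}\ge\int_0^L\cos(\kappa(t-L/2))\,dt$. For (b), let $e$ be a unit vector within angle $(\pi-\kappa L)/2$ of $\dot\gamma(0)$. Then
\[
\ip{v}{e}\ge\int_0^L\cos\big((\pi-\kappa L)/2+\kappa t\big)\,dt=0.
\]
So $v$ lies in the dual cone, which consists of the vectors within angle $\kappa L/2$ of $\dot\gamma(0)$. The other endpoint is symmetric. For (c), apply (b) on $[0,t]$ and on $[t,L]$, and then use (a).
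\end{proof}

\paragraph{Rounding}
Let $\gamma:[0,L]\to\cS$ join two points of an $\eps$-sample, and let $0=t_0<\dots<t_m=L$. To \emph{round} $\gamma$ at these times is to form a polygonal line $(z_0,\dots,z_m)$ with the same endpoints, where $z_i$ is a sample point within distance $\eps$ of $\gamma(t_i)$. Write $h_i=t_i-t_{i-1}$ and $s_i=(t_{i-1}+t_i)/2$.

\begin{lem}\label{lem:round}
Suppose $\gamma$ has curvature at most $\kappa$ and $4\eps\le h_i\le1/\kappa$ for all $i$. Then the edge lengths $\ell_i$ and directions $u_i$ of the rounded line satisfy
\[
h_i-\frac{\kappa^2h_i^3}{24}-2\eps\le\ell_i\le h_i+2\eps,
\qquad
\angle(u_i,u_j)\le\kappa|s_i-s_j|+\frac{8\eps}{\min_l h_l}.
\]
\end{lem}

\begin{proof}
Let $v_i=\gamma(t_i)-\gamma(t_{i-1})$, so that $\|\ell_iu_i-v_i\|\le2\eps$. The bounds on $\ell_i$ follow from Lemma~\ref{lem:arc}(a). That lemma also gives $\|v_i\|\ge23h_i/24$, whence $\angle(u_i,v_i)\le\pi\eps/\|v_i\|\le4\eps/h_i$. For $i<j$, Lemma~\ref{lem:arc}(b) gives
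\[
\angle(v_i,v_j)\le\kappa h_i/2+\kappa(t_{j-1}-t_i)+\kappa h_j/2=\kappa(s_j-s_i).\qedhere
\]
\end{proof}

\section{Shortest paths and their curvature}\label{sec:shortest}

In Section~\ref{sec:graph} we describe the graph and the assumption on $\cS$. In Section~\ref{sec:upper} we bound the curvature of shortest paths in the graph. In Section~\ref{sec:lower} we show that every term of the bound is needed.

\subsection{A neighborhood graph and its shortest paths}\label{sec:graph}

The \emph{$(r,\alpha)$-annulus graph} on a sample $\cX$ joins distinct points $x,x'$ when $\alpha r\le\|x-x'\|\le r$. The case $\alpha=0$ is the \emph{$r$-ball graph}. We identify a path with the polygonal line through its vertices, and a shortest path is one that minimizes $\Lambda$. We assume the following.

\begin{pro}\label{pro}
Shortest paths on $\cS$ have curvature at most $\kappa$, and $\delta_\cS(x,x')\le\pi/\kappa$ for all $x,x'\in\cS$ with $\|x-x'\|\le2r$.
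\end{pro}

The first half is the assumption of \cite{ACLG19}. The second half holds for all small $r$ when the intrinsic and ambient topologies agree \citep[proof of Lem~7]{ACLG19}. Both hold if $\cS$ has reach at least $1/\kappa$ and $\kappa r<1$; see \citep[Th~1]{BLW19} and \citep[Sec~2]{Taupin26}.

\begin{rem}
We use the second half of Property~\ref{pro}, and we only consider paths whose endpoints are at least $\alpha r$ apart. Neither proviso is stated in \citep[Th~2]{ACLG19}, but both are needed there too. If $\cS$ is a curve with two long parallel stretches at distance $r/2$, a shortest path in the graph can cross from one to the other, turning by at least $\pi/6$. And a two-edge path whose endpoints are closer than $\alpha r$ has infinite curvature.
\end{rem}

Rescaling replaces $(\kappa,\eps,r)$ with $(\kappa r,\eps/r,1)$, so \emph{in all proofs we take $r=1$}. Suppose that Property~\ref{pro} holds with $\kappa\le1/10$, and that $x,x'\in\cS$ are at distance $c\le2$. By Lemma~\ref{lem:arc}, the length $L$ of a shortest path on $\cS$ between them satisfies
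\begin{equation}\label{short}
c\le L\le c\,(1+\kappa^2c^2/4),\qquad \kappa L/2\le\theta_\kappa(c)\le2\kappa.
\end{equation}

\subsection{Upper bound}\label{sec:upper}

For $0<\alpha<1/2$, define
\begin{equation}\label{psi}
\beta=\max\Big\{\alpha,\ \min\Big\{\frac14,\frac{\eps}{\kappa r^2}\Big\}\Big\},
\qquad
\psi=\frac{\eps}{\sqrt{\alpha\beta}\,r^2}.
\end{equation}
We always have $\psi\le\eps/(\alpha r^2)$, with equality when $\eps\le\alpha\kappa r^2$.

\begin{thm}\label{thm:upper}
There is a universal constant $C$ for which the following holds. Let $\cS$ satisfy Property~\ref{pro}, let $\cX$ be an $\eps$-sample, and let $0<\alpha<1/2$. Assume that
\begin{equation}\label{hyp}
r\max\{\kappa,\psi\}\le(1-2\alpha)/C.
\end{equation}
Then every shortest path in the $(r,\alpha)$-annulus graph whose endpoints are at least $\alpha r$ apart has curvature at most
\begin{equation}\label{bound}
\kappa\,\sqrt{1+\min\Big\{\frac{C\eps}{\kappa^2r^3},\ \frac{\alpha(1-\alpha)}2\Big\}}\;+\;C\psi.
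\end{equation}
\end{thm}

For fixed $\alpha$, condition \eqref{hyp} only asks that $\kappa r$ and $\eps/r$ be small. Wherever \eqref{old} applies, the excess over $\kappa$ in \eqref{bound} is at most a constant times $\alpha+\kappa r$ times the excess in \eqref{old}.

Like \cite{ACLG19}, we compare a shortest path with a competitor that follows a shortest path on $\cS$. The gain comes from the exact formula of Lemma~\ref{lem:E}, from adapting the competitor's first edge to the scale $\beta$, and from allowing competitors with three edges.

In the rest of this subsection, $A$ denotes a universal constant that may change from line to line and does not depend on $C$. We take $C$ large compared with the finitely many values of $A$. With $r=1$, we have
\begin{equation}\label{facts}
\eps\le\beta\psi,\qquad \sqrt{\beta/\alpha}\;(\kappa+\eps/\beta)\le\kappa+2\psi.
\end{equation}
The first inequality holds because $\beta\ge\alpha$. The second is clear if $\beta=\alpha$, and if $\beta>\alpha$ it follows from $\kappa\le\eps/\beta$. By \eqref{hyp}, the quantities $\kappa$, $\psi$ and $\eps$ are all at most $(1-2\alpha)/C$.

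\begin{lem}\label{lem:comp}
In the setting of Theorem~\ref{thm:upper} with $r=1$, let $x,x'\in\cX$ be at distance $c\in(1,2]$, and put $s=\max\{c-1,\beta\}$. The annulus graph contains a path $p$ from $x$ to $x'$ with
\[
E(p)\le A\sqrt s\,(\kappa+\eps/\beta).
\]
\end{lem}

\begin{proof}
Let $\gamma:[0,L]\to\cS$ be a shortest path from $x$ to $x'$.

Suppose first that $s\le1/5$. Take $y\in\gamma$ with $\|y-x\|=2s$. Projecting $x'-x$ on the direction of $x'-y$ gives
\[
c\ge\|y-x'\|+2s\cos\theta(x,y,x')\ge\|y-x'\|+3s/2,
\]
by Lemma~\ref{lem:arc}(c) and \eqref{short}. Hence $3/5\le c-2s\le\|y-x'\|\le1-s/2$. Round $\gamma$ at $y$. Since $\eps\le\beta\psi\le s/2$, the two edges have lengths in $[s,3s]$ and $[1/2,1]$, so they belong to the graph. By Lemma~\ref{lem:round}, the turning angle is at most $\kappa L/2+4\eps/s\le2\kappa+4\eps/\beta$. Lemma~\ref{lem:E} concludes.

Suppose now that $s>1/5$. Cut $\gamma$ into two equal arcs if $c\le7/4$, and into three otherwise. By \eqref{short}, the arcs have length in $[1/2,9/10]$. After rounding, the edges have length in $[1/2-\kappa^2-2\eps,\ 9/10+2\eps]\subset[\alpha,1]$, and any two of them make an angle at most $2\kappa+16\eps$. Lemma~\ref{lem:E} concludes again.
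\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $(y_0,\dots,y_m)$ be a shortest path with $\|y_0-y_m\|\ge\alpha$. Its subpaths are shortest paths as well.

\step{Step 1: $\|y_{i-1}-y_{i+1}\|\ge\alpha$ for all $0<i<m$.}
Suppose this fails at $i$. Enlarge the window $\{i-1,i,i+1\}$ one index at a time, until its two ends are first at distance at least $\alpha$. Reversing the path if necessary, we obtain indices $j,l$ with $l-j\ge3$ and
\[
\|y_j-y_{l-1}\|<\alpha\le d:=\|y_j-y_l\|.
\]
The edge $y_{l-1}y_l$ is longer than $d-\alpha$, and at least two edges precede it in the window. So the subpath from $y_j$ to $y_l$ is longer than $d+\alpha$. Note also that $d<1+\alpha$.

If $d\le1$, the edge $y_jy_l$ is shorter, a contradiction. If $d>1$, Lemma~\ref{lem:comp} applies with $s=\beta$. By \eqref{facts}, it gives a path $p$ with
\[
\Lambda(p)-d\le E(p)^2/2\le A\alpha(\kappa+2\psi)^2<\alpha,
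\]
which is again a contradiction.

\step{Step 2: a first bound.}
Let $(x_1,x_2,x_3)$ be three consecutive vertices, with turning angle $\theta$ and curvature $k$. Let $a=\|x_1-x_2\|$, $b=\|x_2-x_3\|$ and $c=\|x_1-x_3\|$, where we may assume $a\le b$. If $c\le1$, then $x_1x_3$ is an edge by Step~1, so $a+b=c$ and $k=0$.

Assume from now on that $c>1$. Then $b>1/2$ and $c-1\le a$. By Lemmas~\ref{lem:E} and~\ref{lem:comp},
\[
\sqrt{2a}\,\sin(\theta/2)\le E(x_1,x_2,x_3)\le A\sqrt{\max\{a,\beta\}}\,(\kappa+\eps/\beta).
\]
Since $\max\{a,\beta\}/a\le\beta/\alpha$, \eqref{facts} yields $\theta\le A(\kappa+\psi)$. In particular $\theta<\pi/2$ and $k\le A(\kappa+\psi)$.

If $\eps>\alpha\kappa$, then $\kappa\le\eps/\beta\le\psi$, whether $\beta=\alpha$ or $\beta>\alpha$. Thus $k\le A\psi$ and we are done. We may therefore assume that $\eps\le\alpha\kappa$, so that
\begin{equation}\label{dense}
\psi=\eps/\alpha\le\kappa,\qquad \theta\le A\kappa,\qquad a+b-c\le\theta^2/2\le A\kappa^2.
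\end{equation}
We may also assume that $k>\kappa$, that is, $\theta>\theta_\kappa:=\theta_\kappa(c)$.

\step{Step 3: the precise bound.}
Let $\gamma:[0,L]\to\cS$ be a shortest path from $x_1$ to $x_3$. By Lemma~\ref{lem:arc}(b) and \eqref{short}, $t\mapsto\|\gamma(t)-x_1\|$ increases and $t\mapsto\|\gamma(t)-x_3\|$ decreases, each at a rate in $[1/2,1]$. Define $t_0$ by $\|\gamma(t_0)-x_1\|=a$, and let
\[
b_0=\|\gamma(t_0)-x_3\|,\qquad\theta_0=\theta(x_1,\gamma(t_0),x_3).
\]
Then $\theta_0\le\theta_\kappa<\theta<\pi/2$, and \eqref{cos} gives
\begin{equation}\label{two}
b^2+2ab\cos\theta=b_0^2+2ab_0\cos\theta_0.
\end{equation}
This forces $b_0<b$. Moreover, $b_0\ge c-a\ge1/2-A\kappa^2\ge\alpha+3\eps$ by \eqref{dense} and \eqref{hyp}.

\step{Case 1: Assume that $\min\{a,b_0\}\le1-3\eps$.}
We round $\gamma$ at a single time $t$, and call $a',b'$ the resulting edge lengths and $\theta'$ the turning angle.
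\begin{itemize}
\item If $a\le1-3\eps$, take $t=t_0+2\eps$. Then $a'\in[a,a+3\eps]$ and $b'\in[b_0-3\eps,b_0]$.
\item Otherwise, take $t=t_0-2\eps$. Then $a'\in[a-3\eps,a]$ and $b'\in[b_0,b_0+3\eps]$.
\end{itemize}
Either way, $a',b'\in[\alpha,1]$ and $a'b'\le(1+3\eps/\alpha)\,ab$. Also $\min\{t,L-t\}\ge\alpha$, so that $\theta'\le\theta_\kappa+8\eps/\alpha$ by Lemma~\ref{lem:round}. The rounded line is a path in the graph, so Lemma~\ref{lem:E} and minimality give
\[
\sin(\theta/2)\le\sqrt{1+3\eps/\alpha}\;\sin(\theta'/2)\le\sin(\theta_\kappa/2)+6\eps/\alpha.
\]
Multiplying by $2\cos(\theta/2)\le2\cos(\theta_\kappa/2)$, we get $\sin\theta\le\sin\theta_\kappa+12\eps/\alpha$. Hence $k\le\kappa+24\psi$.

\step{Case 2: Assume that $\min\{a,b_0\}>1-3\eps$.}
Now $a$, $b$ and $b_0$ all lie in $(1-3\eps,1]$. By \eqref{two}, $|\cos\theta-\cos\theta_0|\le A\eps$. Thus $\sin^2\theta\le\sin^2\theta_\kappa+A\eps$, and
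\begin{equation}\label{first}
k^2\le\kappa^2+A\eps.
\end{equation}
This proves \eqref{bound} if the minimum there equals its first argument. So assume that $C\eps/\kappa^2>\alpha(1-\alpha)/2\ge\alpha/4$. Since $\kappa\le1/C$, this implies
\begin{equation}\label{cube}
\kappa^3\le4\eps/\alpha=4\psi.
\end{equation}

Put $\xi=\eps+\kappa^2$. By \eqref{short} and \eqref{dense}, $2-A\xi\le c\le L\le2+2\kappa^2$. Cut $\gamma$ into three arcs of lengths
\[
h_1=1-2\eps,\qquad h_2=L-h_1-h_3,\qquad h_3=\alpha+5\xi.
\]
Then $1-\alpha-A\xi\le h_2\le1-2\eps$. By \eqref{hyp}, each $h_i$ lies in $[\alpha+\kappa^2+2\eps,\ 1-2\eps]$. By Lemma~\ref{lem:round}, rounding therefore gives a path $p$ in the graph.

Both $(h_1,h_2,h_3)$ and the edge lengths $(\ell_1,\ell_2,\ell_3)$ are within $A\xi$ of $(1,1-\alpha,\alpha)$. With $s_i$ the midpoints of the three time intervals, it follows that
\begin{align*}
\sum_{i<j}\ell_i\ell_j(s_i-s_j)^2
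&\le\frac{(1-\alpha)(2-\alpha)^2+\alpha(3-\alpha)^2+\alpha(1-\alpha)}4+A\xi\\
&=1+\frac{\alpha(1-\alpha)}2+A\xi.
\end{align*}
Lemmas~\ref{lem:E} and~\ref{lem:round}, with Minkowski's inequality, then give
\[
E(p)\le\kappa\sqrt{1+\alpha(1-\alpha)/2}+A(\kappa\xi+\psi).
\]
On the other hand,
\[
E(p)\ge E(x_1,x_2,x_3)\ge\sqrt{ab}\,\sin\theta=\sqrt{ab}\,\frac c2\,k\ge(1-A\xi)\,k.
\]
By \eqref{cube}, $\kappa\xi=\kappa\eps+\kappa^3\le5\psi$. We conclude that $k\le\kappa\sqrt{1+\alpha(1-\alpha)/2}+A\psi$.
\end{proof}

\begin{rem}
The theorem also applies locally in the ball graph. Take three consecutive vertices of a shortest path there, and let $a$ be the length of the shorter of the two edges. Either the vertices are aligned, or their ends are more than $r$ apart and they form a shortest path in the $(r,\alpha)$-annulus graph for every $\alpha\le\min\{a/r,1/4\}$. So \eqref{bound} holds at that vertex for any such $\alpha$ satisfying \eqref{hyp}.
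\end{rem}

\subsection{Lower bounds}\label{sec:lower}

The square root in \eqref{bound} is needed even on a round sphere. There, long edges save length by cutting through the ball, so that a bent path with two edges can beat every path with three.

\begin{prp}\label{prp:sphere}
Let $\kappa r\le1/10$ and $0<\alpha<1/2$, and let $\cS$ be a sphere of radius $1/\kappa$ in $\bbR^3$. For every $\eps>0$ there are an $\eps$-sample and two sample points, more than $r$ apart, whose unique shortest path in the $(r,\alpha)$-annulus graph has curvature at least
\[
\kappa\,\sqrt{1+(1-\kappa^2r^2)\min\Big\{\frac{2\eps}{\kappa^2r^3},\ \frac{\alpha(1-\alpha)}2\Big\}}.
\]
\end{prp}

\begin{proof}
A chord of length $\ell$ subtends an arc of length $\sigma(\ell)=\frac2\kappa\arcsin(\kappa\ell/2)$. Let
\[
w=\min\{\eps/2,\ \kappa^2\alpha(1-\alpha)/8\}.
\]
Choose $x_1,x_3\in\cS$ with $\delta_\cS(x_1,x_3)=2\sigma(1)-w$, so that $c:=\|x_1-x_3\|>1$. Choose $x_2\in\cS$ at Euclidean distance $1$ from both.

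Let $\cL$ be the set of points of $\cS$ within Euclidean distance $1$ of both $x_1$ and $x_3$. A point of $\cL$ is at intrinsic distance at least $\sigma(1)-w$ from $x_1$, so moving it away from $x_1$ by slightly more than $w$ takes it out of $\cL$. The open balls of radius $\eps$ centered in $\cS\setminus\cL$ therefore cover $\cS$. Let $\cX$ consist of $x_1,x_2,x_3$ and the centers of a finite subcover. The only path from $x_1$ to $x_3$ with at most two edges is $(x_1,x_2,x_3)$, and it has length $2$.

Suppose some path from $x_1$ to $x_3$ has edge lengths $\ell_1\ge\dots\ge\ell_m$, with $m\ge3$ and $\sum_i\ell_i\le2$. Then $\ell_1\le1$ and $\ell_1+\ell_2\le2-\alpha$. So each partial sum of $(\ell_i)$ is at most the corresponding partial sum of $(1,1-\alpha,\alpha,0,\dots,0)$. For such nonincreasing sequences, the Tomi\'c--Weyl inequality \citep[Prop~4.B.2]{MOA11} orders the sums of any increasing convex function in the same way. Hence
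\[
2\sigma(1)-w\le\sum_i\sigma(\ell_i)\le\sigma(1)+\sigma(1-\alpha)+\sigma(\alpha),
\]
where the first step is the triangle inequality on the sphere. But the odd power series $\sigma(\ell)=\ell+\kappa^2\ell^3/24+\cdots$ has positive coefficients, so
\[
\sigma(1)-\sigma(1-\alpha)-\sigma(\alpha)>\frac{\kappa^2}{24}\big(1-(1-\alpha)^3-\alpha^3\big)=\frac{\kappa^2\alpha(1-\alpha)}8\ge w.
\]
This contradiction shows that $(x_1,x_2,x_3)$ is the unique shortest path.

Its curvature $k$ satisfies $k^2\ge4-c^2$, because $c=2\cos(\theta/2)$. With $\phi=\arcsin(\kappa/2)$, we have $c=\frac2\kappa\sin(2\phi-\kappa w/2)$ and $\frac4{\kappa^2}\sin^2(2\phi)=4-\kappa^2$. Therefore
\[
4-c^2=\kappa^2+\frac4{\kappa^2}\sin(\kappa w/2)\sin(4\phi-\kappa w/2)\ge\kappa^2+4w(1-\kappa^2).
\]
The last step uses $2\kappa\le4\phi\le\pi/2$, $w\le\kappa^2/32$ and $\sin t\ge t(1-t^2/6)$.
\end{proof}

The term $\psi$ has a different source: a short edge can turn sharply at little cost in length. Consider the planar ring
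\begin{equation}\label{ring}
\cS=\{y\in\bbR^2:1/\kappa\le\|y\|\le2/\kappa\}.
\end{equation}
Its shortest paths consist of segments and arcs of the inner circle, joined tangentially. It satisfies Property~\ref{pro} when $\kappa r\le1/10$.

\begin{prp}\label{prp:ring}
Let $\kappa r\le1/10$, $\eps\le r$ and $0<\alpha<1/2$, and let $\cS$ be the ring \eqref{ring}. There are an $\eps$-sample and two sample points, more than $r$ apart, whose unique shortest path in the $(r,\alpha)$-annulus graph has curvature at least $\kappa+\psi/15$. The curvature can be made infinite if $\psi r\ge8$. In the $r$-ball graph it can be made infinite for every $\eps\le r$.
\end{prp}

\begin{proof}
Let $R=1/\kappa$. For $0<\theta\le(\pi+\alpha)/2$, define $c>0$ by $c^2=1+\alpha^2+2\alpha\cos\theta$, so that $1<c<3/2$. Write $\theta_\kappa=\theta_\kappa(c)$. We first show that whenever
\begin{equation}\label{window}
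0<\theta-\theta_\kappa<\psi/4,
\end{equation}
some $\eps$-sample has a unique shortest path $(x_1,x_2,x_3)$ with edge lengths $\alpha$ and $1$ and turning angle $\theta$.

\step{The sample.}
Place $x_1,x_3$ on the inner circle, at distance $c$. For another point $y$, let $a=\|y-x_1\|$, $b=\|y-x_3\|$ and $\vartheta=\theta(x_1,y,x_3)$. Let $M$ be the midpoint of $x_1x_3$. Then $\|M\|=R\cos\theta_\kappa$, $c/2=R\sin\theta_\kappa$ and $\|y-M\|^2=c^2/4-ab\cos\vartheta$. The distance from $y$ to the line $x_1x_3$ is $ab\sin\vartheta/c$. Expanding $\|M+(y-M)\|^2$ gives
\begin{equation}\label{power}
\|y\|^2-R^2\le\frac{2Rab}{c}\sin(\vartheta-\theta_\kappa),
\end{equation}
with equality if the line separates $y$ from the origin. Take $x_2$ on that far side, at distance $\alpha$ from $x_1$ and $1$ from $x_3$. Its turning angle is $\theta$, and $x_2\in\cS$ by the equality case of \eqref{power}.

Complete $\{x_1,x_2,x_3\}$ to an $\eps$-sample using only points with $\|y\|\ge R+\eps/2$. Each added point has $\|y\|^2-R^2\ge R\eps$, so by \eqref{power},
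\begin{equation}\label{added}
\vartheta\ge\theta_\kappa+\frac{\eps}{2ab}.
\end{equation}

\step{The shortest path.}
Suppose that a path from $x_1$ to $x_3$ of length at most $1+\alpha$ visits an added point $y$. If $a<\alpha$, it needs two edges to reach $y$, and its length is at least $2\alpha+b>c+\alpha>1+\alpha$. So $a\ge\alpha$, and likewise $b\ge\alpha$.

Put $u=1+\alpha-a-b\in[0,\alpha)$ and $q=ab+\alpha u$. From $(a-\alpha)(b-\alpha)\ge0$ we get $q\ge\alpha$. Also $q\le9/16+1/4<1$. By Lemma~\ref{lem:E},
\[
4\alpha\sin^2(\theta/2)=(1+\alpha)^2-c^2\ge2u+4ab\sin^2(\vartheta/2)\ge4q\sin^2(\vartheta/2).
\]
In particular $\vartheta\le\theta$. Since $\sin(t)/t$ decreases on $(0,\pi/2]$, it follows that $\sqrt\alpha\,\theta\ge\sqrt q\,\vartheta$. Together with \eqref{added} and $ab\le q$, this gives
\[
\sqrt\alpha\,(\theta-\theta_\kappa)\ge(\sqrt q-\sqrt\alpha)\,\theta_\kappa+\frac{\eps}{2\sqrt q}.
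\]
If $q\le4\beta$, the second term on the right is at least $\eps/(4\sqrt\beta)$. If $q>4\beta$, then $\beta<1/4$, so $\beta\ge\eps/\kappa$, and the first term is at least $\sqrt\beta\,\kappa/2\ge\eps/(2\sqrt\beta)$. In both cases $\theta-\theta_\kappa\ge\psi/4$, contrary to \eqref{window}. So $(x_1,x_2,x_3)$ is the unique shortest path.

\step{The angle.}
If $\psi\ge8$, take $\theta=(\pi+\alpha)/2<2$. Then \eqref{window} holds and the curvature is infinite. If $\psi<8$, use the intermediate value theorem to choose $\theta$ with $\theta-\theta_\kappa=\psi/8$. Then $\theta\le1.08$, and the curvature exceeds $\kappa$ by
\[
\frac2c(\sin\theta-\sin\theta_\kappa)\ge\frac43\cos(1.08)\,\frac\psi8\ge\frac\psi{15}.
\]

For the ball graph, run the construction with $\alpha\le\eps/2$ so small that $\psi\ge8$. The lower bound on edge lengths served only to show that $a,b\ge\alpha$. This now holds because the added points are at distance at least $\eps/2$ from the inner circle.
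\end{proof}

Let $\kappa^*=\kappa^*(\kappa,r,\eps,\alpha)$ be the supremum of the curvature of shortest paths in the $(r,\alpha)$-annulus graph with endpoints at least $\alpha r$ apart, taken over all sets satisfying Property~\ref{pro} and all their $\eps$-samples. We write $\asymp$ for equality up to universal factors.

\begin{thm}\label{thm:sharp}
Under \eqref{hyp},
\[
\kappa^*-\kappa\;\asymp\;\psi+\min\Big\{\frac{\eps}{\kappa r^3},\ \alpha\kappa\Big\}.
\]
Moreover, if $\kappa$ and $\alpha$ are fixed, $r\to0$, $\eps/r^2\to0$ and $\eps/r^3\to\infty$, then
\[
\kappa^*\to\kappa\sqrt{1+\alpha(1-\alpha)/2}.
\]
\end{thm}

\begin{proof}
Combine Theorem~\ref{thm:upper} with Propositions~\ref{prp:sphere} and~\ref{prp:ring}, noting that $\sqrt{1+t}-1\asymp t$ on $[0,1/8]$. In the second statement, $\psi\to0$.
\end{proof}

Thus, for fixed $\kappa$ and $\alpha$ and as $r\to0$, the worst-case curvature is bounded if and only if $\eps=O(r^2)$, and tends to $\kappa$ if and only if $\eps=o(r^3)$.

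\begin{rem}[The best choice of $\alpha$]\label{rem:alpha}
If $\kappa r$ is small and $\eps\le\kappa r^2/16$, then
\[
\inf_{0<\alpha<1/2}(\kappa^*-\kappa)\;\asymp\;\min\Big\{\frac{\eps}{\kappa r^3},\ \frac{\sqrt{\kappa\eps}}{r}\Big\}.
\]
The two values are achieved by $\alpha=1/4$ and $\alpha=\sqrt{\eps/(\kappa r^2)}$. The lower bound follows from the two propositions and the inequality $\psi+\alpha\kappa\ge\sqrt{\kappa\eps}/r$. That inequality is the arithmetic-geometric mean inequality if $\beta=\alpha$, and follows from $\psi\ge\kappa$ if $\beta>\alpha$. Both values are much larger than $\eps/r^2$ when $\kappa r$ and $\eps/(\kappa r^2)$ are small.
\end{rem}

\section{Curvature-constrained shortest paths and their approximation}\label{sec:constrained}

As in \citep{ACLG19}, let $\delta_{\cS,\kappa}(x,x')$ be the infimum of the lengths of curves in $\cS$ from $x$ to $x'$ with curvature at most $\kappa$. Let $\Delta_{r,\alpha,\kappa}(x,x')$ be the same quantity for paths in the $(r,\alpha)$-annulus graph. Either may be infinite. In Section~\ref{sec:weights} we keep Property~\ref{pro} and find paths with the least possible excess curvature. In Section~\ref{sec:general} we compare the two distances on an arbitrary compact set.

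\subsection{A reweighted graph and its shortest paths}\label{sec:weights}

Give the edge $xx'$ of the $r$-ball graph the weight
\begin{equation}\label{weights}
\|x-x'\|^2+r^2/4.
\end{equation}
The first term penalizes long edges and the second penalizes short ones, so the examples of Section~\ref{sec:lower} no longer apply. The weights do not depend on $\kappa$ or $\eps$, and a path of minimum weight is found by the ordinary Dijkstra algorithm.

\begin{thm}\label{thm:weights}
Let $\cS$ satisfy Property~\ref{pro} with $\kappa r\le1/10$, and let $\cX$ be an $\eps$-sample with $\eps\le r/100$. Let $p$ be a path of minimum weight \eqref{weights} between distinct points $x,x'\in\cX$. Then $p$ has curvature at most
\[
\kappa+16\,\eps/r^2,
\]
and its length satisfies
\[
\frac{\delta_\cS(x,x')}{1+\kappa^2r^2/4}\le\Lambda(p)\le\Big(1+\kappa\eps+\frac{32\eps^2}{r^2}\Big)\delta_\cS(x,x').
\]
If $p$ has more than one edge, all its edges have length in $[3r/10,\,3r/4]$.
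\end{thm}

The relative error in length is $O(\kappa^2r^2+\eps^2/r^2)$, the same order as \cite{Taupin26} obtains for ordinary shortest paths. With $r\asymp\sqrt{\eps/\kappa}$, the paths have curvature $O(\kappa)$ and relative error $O(\kappa\eps)$.

\begin{proof}
Let $y,y'\in\cS$ be at distance $c\in(0,3/2]$, with midpoint $M$. For any point $z$,
\begin{equation}\label{median}
\|z-y\|^2+\|z-y'\|^2=c^2/2+2\|z-M\|^2.
\end{equation}
A shortest path on $\cS$ from $y$ to $y'$ contains a point equidistant from both. By Lemma~\ref{lem:arc}(c), that point is within $\frac c2\tan(\theta_\kappa(c)/2)$ of $M$. So some sample point $z$ satisfies
\begin{equation}\label{mid}
\|z-M\|\le\rho(c):=\tfrac c2\tan(\theta_\kappa(c)/2)+\eps\le1/25.
\end{equation}
Such a point is within distance $1$ of both $y$ and $y'$.

\step{Edge lengths.}
Suppose $p$ has an edge of length $\ell>3/4$. By \eqref{median}, inserting the point $z$ of \eqref{mid} changes the weight by at most $-\ell^2/2+2/625+1/4<0$, which is impossible. So all edges have length at most $3/4$.

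Let $(x_1,x_2,x_3)$ be consecutive vertices of $p$, and define $a,b,c,\theta$ as before. Then $0<c\le3/2$. If $c\le1$, deleting $x_2$ gives another path, so
\[
c^2+1/4\ge a^2+b^2+1/2\ge c^2/2+1/2.
\]
Thus $c^2\ge1/2$ in all cases. Replacing $x_2$ with the point $z$ of \eqref{mid} also gives a path. By \eqref{median}, the distance $d$ from $x_2$ to the midpoint of $x_1x_3$ is therefore at most $\rho(c)$. In particular $a,b\ge c/2-1/25\ge3/10$.

\step{Curvature.}
We have $ab\cos\theta=c^2/4-d^2>0$ and $ab\sin\theta\le cd$. Hence $\theta<\pi/2$ and
\[
\theta\le2\arctan(2d/c)\le2\arctan\big(\tan(\theta_\kappa(c)/2)+2\eps/c\big)\le\theta_\kappa(c)+4\eps/c.
\]
It follows that $\curv(x_1,x_2,x_3)\le\kappa+8\eps/c^2\le\kappa+16\eps$.

\step{Length.}
The lower bound follows by applying \eqref{short} to each edge. The upper bound is trivial for a single edge, so let $p$ have $m\ge2$ edges, of lengths $\ell_i$. Let $\gamma$ be a shortest path on $\cS$ from $x$ to $x'$, and put $h=\delta_\cS(x,x')/m$. By the lower bound, $h\le0.76$.

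Round $\gamma$ at the times $ih$, writing $z_i=\gamma(ih)+e_i$ with $\|e_i\|\le\eps$ and $e_0=e_m=0$. Consecutive points $z_i$ are within distance $h+2\eps\le1$. After deleting any repetitions, they form a path with at most $m$ edges. Comparing weights gives
\[
\sum_i\ell_i^2\le\sum_i\|z_i-z_{i-1}\|^2.
\]
In particular $3/10\le h+2\eps$, so $h\ge1/4$. The chords $v_i=\gamma(ih)-\gamma((i-1)h)$ satisfy $\|v_i\|\le h$ and $\|v_{i+1}-v_i\|\le\kappa h^2$. Summing by parts,
\begin{align*}
\sum_{i=1}^m\|z_i-z_{i-1}\|^2
&=\sum_{i=1}^m\|v_i\|^2-2\sum_{i=1}^{m-1}\ip{v_{i+1}-v_i}{e_i}+\sum_{i=1}^m\|e_i-e_{i-1}\|^2\\
&\le mh^2(1+2\kappa\eps+64\eps^2).
\end{align*}
By the Cauchy--Schwarz inequality, $\Lambda(p)^2\le m\sum_i\ell_i^2\le\delta_\cS(x,x')^2(1+2\kappa\eps+64\eps^2)$.
\end{proof}

In particular, a constraint at level $\kappa+16\eps/r^2$ is enough for the constrained graph distance to approximate $\delta_\cS$. Up to the factor $16$, no smaller slack will do, however the paths are chosen.

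\begin{prp}\label{prp:crescent}
Let $\kappa r\le1/10$ and $\eps\le r/100$. There are a set $\cS\subset\bbR^2$ satisfying Property~\ref{pro}, an $\eps$-sample, and two sample points with $\delta_\cS(x,x')<\infty$, such that every path from $x$ to $x'$ in the $r$-ball graph has curvature at least $\kappa+\eps/r^2$.
\end{prp}

\begin{proof}
For $|t|\le1$, let $f_k(t)=\sqrt{k^{-2}-t^2}-\sqrt{k^{-2}-1}$. Its graph is an arc of curvature $k$ from $x=(-1,0)$ to $x'=(1,0)$. For $k\le0.11$,
\[
0\le\partial_kf_k(t)=k^{-2}\big((1-k^2)^{-1/2}-(1-k^2t^2)^{-1/2}\big)\le0.51.
\]
Let $\cS$ be the closed crescent between the graphs of $f_\kappa$ and $f_{\kappa+\eps}$. Its shortest paths consist of segments and pieces of the lower arc, joined tangentially, and have length at most $3$. So Property~\ref{pro} holds.

The crescent has vertical thickness at most $0.51\eps$. It therefore has an $\eps$-sample that contains $x$ and $x'$ and lies on the upper arc. A path from $x$ to $x'$ has an interior vertex, and the curvature there is either $\kappa+\eps$ or infinite.
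\end{proof}

\subsection{Approximation on an arbitrary compact set}\label{sec:general}

We now drop Property~\ref{pro}, so that the constraint may be active. Part (a) below is \citep[Prop~3]{ACLG19}, except that a term $C\kappa^2r$ has been removed from the slack. By Proposition~\ref{prp:crescent}, the term that remains is needed. Part (b) is a converse, which that paper has only when shortest paths on $\cS$ already satisfy the constraint.

\begin{thm}\label{thm:general}
There is a universal constant $C$ for which the following holds. Let $\cS$ be any compact set and $\cX$ an $\eps$-sample. Let $0\le\alpha\le1/4$ and $\max\{\kappa r,\eps/r\}\le1/C$. For $x,x'\in\cX$ with $\|x-x'\|>r$,
\begin{itemize}
\item[(a)] $\Delta_{r,\alpha,\kappa'}(x,x')\le(1+6\eps/r)\,\delta_{\cS,\kappa}(x,x')$ whenever $\kappa'\ge\kappa+C\eps/r^2$;
\item[(b)] $\delta_{\cS^r,\kappa''}(x,x')\le\Delta_{r,\alpha,\kappa}(x,x')$, where $\kappa''=\kappa(1+\sqrt{\kappa r})$.
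\end{itemize}
Consequently, fix $\kappa>0$ and distinct $x,x'\in\cS$, and consider $\eps_n$-samples containing $x$ and $x'$. If $r_n\to0$, $0\le\alpha_n\le1/4$, and $\kappa+C\eps_n/r_n^2\le\kappa_n\to\kappa$, then
\[
\Delta_{r_n,\alpha_n,\kappa_n}(x,x')\to\delta_{\cS,\kappa}(x,x')\in(0,\infty].
\]
\end{thm}

\begin{proof}
(a) Let $\gamma$ be a curve in $\cS$ from $x$ to $x'$, of length $L>1$ and curvature at most $\kappa$. Cut it into $m=\lceil2L\rceil$ arcs of equal length $h\in[1/3,1/2]$, and round. By Lemma~\ref{lem:round}, the edges have length in $[1/4,1]$, the total length is at most $L+2m\eps\le(1+6\eps)L$, and the turning angles are at most $\kappa h+24\eps\le\pi/2$.

By Lemma~\ref{lem:arc}(a), vertices two steps apart are at distance at least $c_0-2\eps$, where $c_0=\frac2\kappa\sin(\kappa h)\ge1/2$. So the curvature is at most
\[
\frac{\kappa c_0+48\eps}{c_0-2\eps}\le\kappa+C\eps.
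\]

(b) Let $p:[0,P]\to\bbR^D$ parameterize by arc length a path from $x$ to $x'$ with curvature at most $\kappa$. By \eqref{sines}, the turning angle between consecutive edges of lengths $\ell,\ell'$ is at most $\bar\kappa(\ell+\ell')/2$, where $\bar\kappa=\kappa(1+\kappa^2/4)$. Summing over vertices, we get for almost all $s$ and $t$ that
\begin{equation}\label{almost}
\angle(\dot p(s),\dot p(t))\le\bar\kappa\,(|s-t|+1).
\end{equation}
Extend $p$ to $\bbR$ by the rules $p(-t)=2x-p(t)$ and $p(2P-t)=2x'-p(t)$. Then $\dot p(t)=\dot p(f(t))$, where $f(t)$ is the distance from $t$ to $2P\mathbb Z$. As $f$ is $1$-Lipschitz, \eqref{almost} holds on all of $\bbR$.

Let $\rho=\kappa^{-1/2}$, and define
\[
q(t)=\frac1{2\rho}\int_{-\rho}^{\rho}p(t+s)\,ds,\qquad t\in[0,P].
\]
By symmetry, $q(0)=x$ and $q(P)=x'$. The derivative $\dot q$ is Lipschitz, and \eqref{almost} gives, almost everywhere,
\begin{gather*}
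1\ge\|\dot q(t)\|\ge\ip{\dot q(t)}{\dot p(t)}\ge1-\bar\kappa^2(\rho+1)^2/2\ge1-\kappa,\\
\|\ddot q(t)\|=\frac{\|\dot p(t+\rho)-\dot p(t-\rho)\|}{2\rho}\le\bar\kappa\,(1+\sqrt\kappa/2).
\end{gather*}
So $q$ has length at most $P$. After reparameterization by arc length, its curvature is at most $\bar\kappa(1+\sqrt\kappa/2)/(1-\kappa)^2\le\kappa(1+\sqrt\kappa)$, for $C$ large. Finally,
\[
\|q(t)-p(t)\|\le\frac1{2\rho}\int_0^\rho\!\int_0^s\|\dot p(t+v)-\dot p(t-v)\|\,dv\,ds\le\bar\kappa\Big(\frac{\rho^2}6+\frac\rho4\Big)\le\frac12.
\]
Since $p(t)$ is within $1/2$ of a sample point, $q$ lies in $\cS^1$. This proves (b).

For the limit we return to the original scale. The assumptions give $\eps_n/r_n\to0$, so (a) shows that the limit superior is at most $\delta_{\cS,\kappa}(x,x')$. Conversely, suppose that the graph distances tend to $L<\infty$ along a subsequence. The proof of (b) gives curves $q_n\subset\cS^{r_n}$ from $x$ to $x'$, of length $L_n\le L+o(1)$ and curvature at most $\kappa+o(1)$.

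Parameterize them on $[0,1]$ at constant speed. Then $\|\dot q_n\|=L_n$, and $\dot q_n$ is Lipschitz with constant $(\kappa+o(1))L_n^2$. By the Arzel\`a--Ascoli theorem, a further subsequence converges in $C^1$. The limit joins $x$ to $x'$ and lies in $\cS$, since $\cS$ is closed. It has constant speed $L_\infty\in[\|x-x'\|,L]$, and its derivative is $\kappa L_\infty^2$-Lipschitz. Hence $\delta_{\cS,\kappa}(x,x')\le L$.
\end{proof}

\begin{rem}
We do not claim that the slack in (b) is optimal, and the final statement comes without a rate. Also, the lower bounds in this paper use samples chosen adversarially. They leave open the typical behavior for a random sample.
\end{rem}

\end{document}
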